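\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dset}{\mathcal{D}}
\newcommand{\Certify}{\mathsf{Certify}}

\title{A Simple Deterministic Algorithm for\\ Fully Dynamic All-Pairs Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chuzhoy and Zhang (STOC 2023) gave a deterministic algorithm for fully dynamic
All-Pairs Shortest Paths in undirected graphs, with approximation factor
$(\log\log n)^{2^{O(1/\eps^3)}}$ and amortized update time $O(n^\eps\log\Lambda)$,
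where $\Lambda$ is the largest edge length divided by the smallest. We give a short
and elementary proof of their theorem, and lower the approximation factor to
$2^{2^{O(1/\eps)}}$. A distance query takes time
$\poly(1/\eps)\cdot\log n\cdot\log\log\Lambda$, and reporting a path $P$ takes
$O(|E(P)|)$ additional time.

The algorithm uses no expanders, flows, low-stretch trees or Even--Shiloach trees.
It periodically computes static neighborhood covers, greedily copies short walks into
a smaller graph, and recurses on that graph. The main step is a girth argument,
applied in hindsight, which shows that few walks are ever copied, even if a single
deletion destroys many of them.
\end{abstract}

\section{Introduction}

In the fully dynamic All-Pairs Shortest Paths (APSP) problem, an undirected graph $G$
on a fixed set $V$ of $n$ vertices starts with no edges, and is changed by edge
insertions and deletions that arrive one at a time. Edge lengths lie in $[1,\Lambda]$.
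An algorithm with approximation factor $\alpha$ answers two kinds of queries about a
pair $x,y$ of vertices. A \emph{distance query} asks for a number between
$\dist_G(x,y)$ and $\alpha\cdot\dist_G(x,y)$. A \emph{shortest-path query} asks for an
$x$-$y$ path $P$ of length at most $\alpha\cdot\dist_G(x,y)$. As in \cite{CZ23}, where
paths are built by concatenation, $P$ need not be simple. We call it a \emph{walk},
and $|E(P)|$ counts its edges with multiplicity.

The main theorem of Chuzhoy and Zhang \cite[Corollary 1.5]{CZ23} states that, for
$(\log n)^{-1/200}<\eps<1/400$, there is a deterministic algorithm with approximation
factor $(\log\log n)^{2^{O(1/\eps^2)}}$ and amortized update time
$O(n^{O(\eps)}\log\Lambda)$. It answers a distance query in time
$O(2^{O(1/\eps)}\log n\log\log\Lambda)$, and reports a walk $P$ in $O(|E(P)|)$
additional time. Two lines of work are relevant to this result.

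{\bf Algorithms based on expansion.}
The proof in \cite{CZ23} builds on the decremental algorithm of \cite{Chu21}. It
maintains neighborhood covers under deletions, using balanced pseudocuts and the
well-connected graphs of \cite{Chu23}. Haeupler, Long and Saranurak \cite{HLS24} later
obtained stronger bounds for polynomially bounded lengths: approximation factor
$2^{\poly(1/\eps)}$ with $O(n^\eps)$ worst-case update time. Their proof develops local
length-constrained flows, dynamic routers, and dynamic length-constrained expander
decompositions and hierarchies. These are the only two routes to the theorem that we
are aware of.

{\bf Algorithms based on sparsification.}
Kyng, Meierhans and Probst Gutenberg \cite{KMP24} alternate between vertex and edge
sparsification, and achieve $n^{o(1)}$ approximation and update time. Kyng, Meierhans
and Z\"ocklein \cite{KMZ25a} simplified this approach and removed expanders from it, by
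maintaining a spanner with the help of recursive APSP data structures. Their algorithm
is the closest to ours. It relies on the vertex sparsifier of \cite{KMP24}, which is
built from low-stretch trees, undergoes vertex splits, and loses a polylogarithmic
factor in each application. It therefore does not reach the approximation factor of
\cite{CZ23}.

\subsection{Our Results}

We prove the following theorem. Throughout, $\log\Lambda$ and $\log\log\Lambda$ are
understood to be at least $1$.

\begin{theorem}\label{thm:main}
For every $\frac{4\log\log n}{\log n}\le\eps\le1$, there is a deterministic algorithm
for fully dynamic APSP with approximation factor $2^{2^{O(1/\eps)}}$ and amortized
update time $O(n^\eps\log\Lambda)$. It answers a distance query in time
$O(\poly(1/\eps)\cdot\log n\cdot\log\log\Lambda)$, and a shortest-path query in time
$O(|E(P)|+\poly(1/\eps)\cdot\log n\cdot\log\log\Lambda)$, where $P$ is the reported
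walk.
\end{theorem}

Theorem~\ref{thm:main} implies the theorem of \cite{CZ23} in its entire range of
parameters, and its approximation factor is constant when $\eps$ is. It does not match
the stronger bounds of \cite{HLS24}; the contribution is the simplicity of the proof.
We need only Dijkstra's algorithm and balanced search trees, with one exception. When
$\eps$ is so small that the claimed factor exceeds $n$, a minimum spanning forest is
already good enough, and we maintain one with classical data structures.

\subsection{Our Techniques}

We reduce APSP in a graph with $m$ edges to a few instances with about $m/n^{\eps}$
edges each, which are rebuilt after every $m/n^{O(\eps)}$ updates. The recursion has
depth $O(1/\eps)$, so one update may trigger only $n^{O(\eps^2)}$ updates in the smaller
instances, on average. This is the difficulty: a deleted edge may lie on many of the
paths that a smaller instance represents.

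{\bf Reduction to short walks.}
At each rebuild we compute static neighborhood covers, one per distance scale, and add
shortcuts that make the tree of every cluster shallow. The covers are never repaired.
A cluster that contains no endpoint of an updated edge is still valid, and answers
nearby queries directly. Few clusters contain such an endpoint. Each vertex takes the
lowest scale at which its cluster does, and follows shortcuts toward the root of that
cluster until it gets stuck; the vertex it reaches is its \emph{pivot}. It then suffices
to preserve, for every edge or shortcut $(u,v)$, the walk that leads from the pivot of
$u$ across $(u,v)$ to the pivot of $v$. These walks are numerous, but each has only
$O(1/\eps^2)$ edges, and together they have few distinct endpoints.

{\bf Buying walks greedily.}
For each walk, we ask a recursive instance whether the edges selected so far already
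connect its endpoints by a short walk. If not, we \emph{buy} all of its edges. A deletion
may destroy many bought walks at once, so the usual girth bound for greedy spanners
does not apply to them. Instead, in the analysis only, we cut every bought walk at the
edges that will \emph{eventually} be removed. The endpoints of some piece were far
apart at the time of purchase. If this piece is a single edge that is later removed,
it pays for the purchase. Otherwise the piece survives forever, and the girth bound
does apply to such pieces.

{\bf Ideas taken from earlier work.}
Recursing on periodically rebuilt vertex sparsifiers follows \cite{CGH20,KMP24}, and
using the recursive APSP structure to maintain the sparsifier follows \cite{KMZ25a}.
For walks with a single edge, the algorithm of Section~\ref{sec:spanner}, including its
congestion threshold, is essentially the dynamic spanner of \cite{KMZ25b}, which in
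turn builds on \cite{ADD93,BSS22,CKL24}. Buying whole paths comes from additive spanners
\cite{BKMP10}. Pivots go back to \cite{TZ05}, and the way we project a shortest path
onto them is adapted from \cite{ASZ20,KMP24}. The covers are those of
\cite{AP90,ABCP98}, and the shortcuts use the indexing of Fenwick trees \cite{Fen94}.
To our knowledge, the new ingredients are the hindsight argument
(Claim~\ref{clm:hindsight}) and the reduction that makes it applicable.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes parameters and proves three static lemmas.
Section~\ref{sec:problems} defines the two problems that we solve and states our
results for them, which are proved in Sections~\ref{sec:oracle} and~\ref{sec:spanner}.
Appendix~\ref{sec:final} deduces Theorem~\ref{thm:main} by rounding edge lengths.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$. All graphs have their vertices in $V$, and auxiliary graphs
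may have parallel edges. The length of an edge $e$ is $\ell(e)$, and $B_G(v,D)$ is the
set of vertices within distance $D$ of $v$ in $G$. An edge that is deleted and inserted
again counts as a new edge. A data structure keeps records only for vertices that have
had an incident edge, in a balanced search tree, so creating an empty one takes constant
time. Amortized update time $U$ means that, for every $z$, the first $z$ updates take
total time at most $zU$. Arithmetic on input lengths and on $O(\log n)$-bit integers
takes constant time.

\subsection{Parameters}

Fix an integer $q\ge10$, the depth of the recursion, and let
\[
k=q^2,\qquad h=2k+1,\qquad b=\lceil n^{2/k}\rceil,\qquad \tau=b^{q+8},\qquad
\alpha_1=1,\qquad \alpha_t=k^{10}\alpha_{t-1}^2 .
\]
Thus $\alpha_q\le k^{5\cdot2^q}$. Until Appendix~\ref{sec:final}, we assume that
$2^q\le\sqrt{\log n}$ and that $n$ exceeds a sufficiently large absolute constant
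$n_0$. Then $\log b=\Omega(\log n/(\log\log n)^2)$, while
$\log\alpha_q=O(\sqrt{\log n}\log\log n)$. Hence
\begin{equation}\label{eq:b}
n^2\le b^k\le n^3\qquad\text{and}\qquad b\ge(k\,\alpha_q\log n)^{10}.
\end{equation}
We use the last inequality to absorb lower-order factors into powers of $b$. All
constants hidden in $O(\cdot)$ are absolute.

A \emph{scale} is a power of $2$ in $[1,2n^{q+1}]$. The set $\dset$ of scales has size
$O(q\log n)$, and for every $1\le z\le n^{q+1}$ there is a scale in $[z,2z)$.

\subsection{Girth, Neighborhood Covers and Shortcuts}

\begin{lemma}\label{lem:girth}
A graph on $z\le n$ vertices that has no cycle with at most $2k$ edges has at most
$2bz$ edges.
\end{lemma}
\begin{proof}
Otherwise, repeatedly removing vertices of degree at most $2b$ leaves a non-empty
subgraph of minimum degree above $2b$. From any of its vertices there are more than
$b^k\ge z$ non-backtracking walks with $k$ edges. Two of them end at the same vertex,
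which gives a cycle with at most $2k$ edges.
\end{proof}

\begin{lemma}\label{lem:cover}
Given a graph $G$ with $m\le b^k$ edges and no isolated vertices, and a scale $D$, we can
compute in time $b^{O(1)}m$ at most $2b\log n$ forests in $G$, such that:
\begin{itemize}
\item every simple path in each forest has length at most $8kD$; and
\item every vertex $v$ is assigned a tree $C_D(v)$ of one of the forests, called its
\emph{home tree}, that contains all vertices of $B_G(v,D)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\vol(X)$ be the sum of the degrees in $G$ of the vertices of $X$. Each forest is
built in one round. A round starts with $G'=G$, and with the set $A$ of vertices that
have no home tree yet. It removes vertices from $G'$ and from $A$, keeping
$B_{G'}(u,D)=B_G(u,D)$ for all $u\in A$.

While $A\ne\emptyset$, pick $v\in A$, write $B_s=B_{G'}(v,2sD)$, and find the smallest
$s\ge0$ with
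\[
|A\cap B_{s+1}|\le b\,|A\cap B_s|\qquad\text{and}\qquad\vol(B_{s+1})\le b\,\vol(B_s).
\]
The first quantity lies in $[1,b^k]$ and the second in $[1,b^{k+1}]$. So the first
condition fails for fewer than $k$ indices, the second for at most $k$, and $s<2k$. Add to
the forest a shortest-path tree of $B_{G'}(v,(2s+1)D)$ rooted at $v$; its radius is at
most $4kD$. Make it the home tree of all vertices of $A\cap B_s$. Remove its vertices
from $G'$, and remove $B_{s+1}$ from $A$. The vertices that remain in $A$ were at distance
more than $D$ from this tree in $G'$, so the invariant is preserved.

Dijkstra's algorithm performs this step in time $b^{O(1)}\vol(B_{s+1})$, which we charge
to the removed set $B_s$. A round thus takes time $b^{O(1)}m$. It assigns home trees to at
least a $1/b$ fraction of the vertices that lacked one, so $2b\log n$ rounds suffice.
\end{proof}

\begin{lemma}\label{lem:shortcut}
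Given a rooted tree $C$ with $z\le n$ vertices, we can compute in time $O(kbz)$ a tree
$\hat C$ of depth at most $k$, with the same vertices and root, and, for every edge of
$\hat C$, the path in $C$ between its endpoints. Every edge of $C$ lies on at most $2kb$
of these paths.
\end{lemma}
\begin{proof}
Number the vertices $0,\ldots,z-1$ in preorder. In base $b$, these numbers have at most
$k$ digits. The parent of $i>0$ in $\hat C$ is the number $i^-$ obtained by setting the
lowest non-zero digit of $i$ to zero. The depth is then at most $k$.

The vertices below an edge $e$ of $C$ form an interval $[a_1,a_2)$. If $e$ lies on the
path between $i^-$ and $i$, then $i^-<a\le i$ for some $a\in\{a_1,a_2\}$. Fix $a$, and fix
the position $j\in\{0,\ldots,k-1\}$ of the lowest non-zero digit of $i$. Then $i^-$ must be
the largest multiple of $b^{j+1}$ below $a$, which leaves fewer than $b$ choices for
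$i$. This proves the bound $2kb$. Each path is found in time linear in its number of
edges, using depths and parent pointers.
\end{proof}

We call the edges of $\hat C$ \emph{shortcuts}. A shortcut stores its path in $C$, and its
length is the length of that path.

\section{Level-$t$ Oracles and the Walk Spanner Problem}\label{sec:problems}

We build the algorithm by induction on the size of the graph.

\begin{definition}
For $1\le t\le q$, a \emph{level-$t$ oracle} is a deterministic data structure for a fully
dynamic graph $G$ that starts with no edges, never has more than $b^{qt}$ edges, and has
integer lengths in $[1,n^{q+2-t}]$. Given $x,y\in V$, it returns in time
$\poly(q)\log n$ an estimate
\[
\dist_G(x,y)\le\dist'_G(x,y)\le\alpha_t\cdot\dist_G(x,y).
\]
If the estimate is finite, then on request it also returns an $x$-$y$ walk $P$ in $G$ of
length at most $\dist'_G(x,y)$, in time $O(|E(P)|)+\poly(q)\log n$.
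\end{definition}

\begin{theorem}\label{thm:oracle}
For every $1\le t\le q$, there is a level-$t$ oracle with amortized update time $b^{O(q)}$.
\end{theorem}

The induction step uses the following problem, in which edges have no lengths.

\begin{definition}[Walk Spanner problem]
The input is an online sequence of operations of two kinds. The first kind \emph{submits} a
walk with at most $h$ edges. The second kind \emph{kills} an edge, which is \emph{dead} from
then on. All other edges are \emph{live}. A submitted walk may contain dead edges. The goal
is to maintain a graph $S$, consisting of live edges of submitted walks, with the following
property. For every submitted walk, and every maximal subwalk of it whose edges are all
live, the endpoints of the subwalk are joined in $S$ by a walk with at most $\sigma$ edges.
We call $\sigma$ the \emph{stretch}.
\end{definition}

\begin{theorem}\label{thm:spanner}
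There is a deterministic algorithm for the Walk Spanner problem that uses one level-$t$
oracle, on an auxiliary graph $R$ with unit lengths, and has stretch $\sigma=2kh^3\alpha_t$.
Consider any moment up to which $R$ has had at most $b^{qt}$ edges. Suppose that by then $F$
edges have been killed, and $M$ walks have been submitted, with at most $N$ distinct
endpoints in total. Then each of $S$ and $R$ has undergone at most
\[
b^2\,(N+F+M/\tau)
\]
updates. The time spent, apart from updating the oracle, is $b^{O(1)}(M+\tau F)$.
\end{theorem}

The point is that the large factor $\tau$ multiplies $F$ in the running time, but not in the
number of updates.

\section{From Walk Spanners to Fully Dynamic APSP -- Proof of Theorem~\ref{thm:oracle}}
\label{sec:oracle}

A level-$1$ oracle runs Dijkstra's algorithm from every non-isolated vertex after each
update, in time $b^{2q+O(1)}$, and stores the resulting trees. From now on let $t\ge2$, assume
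that level-$(t-1)$ oracles exist, and write $\alpha=\alpha_{t-1}$ and $\sigma=2kh^3\alpha$. Note
that all finite distances in $G$ are below $n^{q+1}$.

\subsection{Data Structures}

We divide the updates into \emph{phases} of $b^{qt}/\tau$ updates each, and build everything
anew at the start of each phase. Let $G_0$ be the graph at the start of the current phase,
without its isolated vertices, and let $m_0=|E(G_0)|$.

\paragraph{Trees and shortcuts.}
Apply Lemma~\ref{lem:cover} to $G_0$ at every scale, and apply Lemma~\ref{lem:shortcut} to every
resulting tree. There are at most $b^2$ forests in total. So every vertex lies in at most $b^2$
trees, and there are at most $2b^2m_0$ shortcuts.

An edge of $G$ \emph{dies} when it is deleted, and a shortcut dies when an edge of its path is
deleted. One deletion kills at most $1+2kb\cdot b^2\le b^4$ edges and shortcuts. Let $G^+$ consist
of the current graph $G$ and all live shortcuts. Distances in $G^+$ and in $G$ are equal.

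\paragraph{Pivots.}
Let $T$ be the set of endpoints of the edges inserted or deleted so far in this phase. A tree is
\emph{hit} if it contains a vertex of $T$. All shortcuts of a tree that is not hit are live. For
each vertex $v$ we maintain a value $r(v)$ and a walk $\pi(v)$, as follows.
\begin{itemize}
\item If $v\in T$, then $r(v)=0$, and $\pi(v)$ is the trivial walk at $v$.
\item Otherwise, $r(v)$ is the smallest scale $D$ at which $C_D(v)$ is hit, and $\pi(v)$ is the path of
shortcuts, live or dead, from $v$ to the root of that tree. If there is no such scale, then
$r(v)=\infty$ and $\pi(v)$ is undefined.
\end{itemize}
So $\pi(v)$ has at most $k$ edges, each of length at most $8k\,r(v)$. It changes only when $r(v)$
decreases, which happens at most $|\dset|+1$ times in a phase. The \emph{pivot} $p(v)$ is the last
vertex of the longest prefix of $\pi(v)$ whose edges are live, and $\lambda(v)$ is the length of this
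prefix. These two are computed only when a query needs them.

\paragraph{The smaller graph.}
For every scale $D$ we run the algorithm of Theorem~\ref{thm:spanner} with a level-$(t-1)$ oracle, and
denote its graphs by $S_D$ and $R_D$. Every edge or shortcut that dies is killed in all these instances.

For an edge $e=(u,v)$ of $G^+$ with $r(u),r(v)<\infty$, let $W_e$ be the walk that follows $\pi(u)$
backwards, then $e$, and then $\pi(v)$. It has at most $h$ edges. Whenever $W_e$ becomes defined or
changes, we submit it to the instance of the smallest scale that is at least the length of its longest
edge.

Finally, let $H$ be the union of the graphs $S_D$, with every edge given its length in $G^+$. An edge
that lies in several graphs $S_D$ appears as parallel copies. We maintain a level-$(t-1)$ oracle for
$H$. The lengths in $H$ are integers in $[1,n^{q+3-t}]$, as that oracle requires.

\subsection{Analysis of Total Update Time}

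Consider the first $z$ updates of a phase. We bound the parameters of Theorem~\ref{thm:spanner} for each
scale. We have $F\le b^4z$. Every submitted walk ends, on both sides, in a vertex of $T$ or in the root of
a hit tree, so $N\le2z(1+b^2)\le b^4z$. At most $m_0+2b^2m_0+z$ edges ever belong to $G^+$, and each
causes at most $2|\dset|+3$ submissions, so $M\le b^4(m_0+z)$. Therefore $H$ and the graphs $R_D$ together
undergo at most
\begin{equation}\label{eq:recourse}
2|\dset|\cdot b^2\left(2b^4z+\frac{b^4(m_0+z)}{\tau}\right)\le b^7\left(z+\frac{m_0}{\tau}\right)
\end{equation}
updates. Both $z$ and $m_0/\tau$ are at most $b^{qt}/\tau$, so this number is at most
$2b^{qt+7}/\tau<b^{q(t-1)}$. In particular, there is no first moment at which one of these graphs becomes
too large for a level-$(t-1)$ oracle.

Computing the trees and shortcuts takes time $b^{O(1)}m_0$. To maintain the values $r(v)$, we scan the
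vertices of a tree when it is first hit, and we scan the edges of $G^+$ at $v$ when $r(v)$ changes. To find
the shortcuts that die, every edge of $G_0$ keeps a list of the shortcuts that use it. Together with
Theorem~\ref{thm:spanner}, all work outside the updates to the recursive oracles takes time
$b^{O(1)}(m_0+\tau z)$.

In the first phase $m_0=0$. In each later phase, $m_0/\tau$ is at most the number of updates in the
previous phase. Summing over phases, the amortized update time $U_t$ of the level-$t$ oracle satisfies
\[
U_t\le b^{O(1)}\tau+2b^7\,U_{t-1}.
\]
Since $\tau=b^{q+8}$, $U_1\le b^{2q+O(1)}$ and $t\le q$, we get $U_t\le b^{O(q)}$.

\subsection{Responding to Queries}

Given $x,y$, we return $0$ if $x=y$, and otherwise $\infty$ if one of them is isolated in $G$. In the
remaining case we return the smaller of two estimates, where an undefined estimate counts as $\infty$.
\begin{itemize}
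\item The \emph{local estimate} is $16k^2D$, where $D$ is the smallest scale at which $C_D(x)$ is not hit
and contains $y$. Its walk follows at most $2k$ shortcuts, from $x$ to the root of $C_D(x)$ and on to $y$.
\item The \emph{pivot estimate} is $\lambda(x)+\dist'_H(p(x),p(y))+\lambda(y)$. Its walk follows $\pi(x)$ to
$p(x)$, then the walk supplied by the oracle for $H$, and then $\pi(y)$ backwards from $p(y)$.
\end{itemize}
Each estimate is at least the length of its walk, which lies in $G^+$. So the answer is at least
$\dist_G(x,y)$.

\subsubsection{Approximation Factor}

Let $\rho(v)=\dist_G(v,T)$, with $\rho(v)=\infty$ if $v$ cannot reach $T$.

\begin{observation}\label{obs:rho}
Let $v$ be a vertex that is not isolated in $G$.
\begin{enumerate}
\item[(i)] If $\rho(v)<\infty$, then $r(v)\le2\rho(v)$.
\item[(ii)] If $D$ is a scale with $8kD<\rho(v)$, then $C_D(v)$ is not hit and contains $B_G(v,D)$.
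\end{enumerate}
\end{observation}
\begin{proof}
We may assume that $v\notin T$. The graphs $G$ and $G_0$ have the same edges at every vertex outside $T$.
Hence $\rho(v)=\dist_{G_0}(v,T)$, and $B_G(v,D)=B_{G_0}(v,D)$ for $D<\rho(v)$. For (i), the home tree of $v$
at the scale in $[\rho(v),2\rho(v))$ contains a vertex of $T$. For (ii), $C_D(v)$ contains $B_{G_0}(v,D)$, and
all its vertices are within distance $8kD$ of $v$ in $G_0$.
\end{proof}

\begin{claim}\label{clm:edge}
If $e=(u,v)$ is an edge of $G^+$ and $\rho(u)<\infty$, then
$\dist_H(p(u),p(v))\le32k\sigma\,(\rho(u)+\ell(e))$.
\end{claim}
\begin{proof}
We have $\rho(v)\le\rho(u)+\ell(e)$. By Observation~\ref{obs:rho}(i), $W_e$ is defined, and its edges have
length at most $16k(\rho(u)+\ell(e))$. So it was submitted at a scale $D\le32k(\rho(u)+\ell(e))$. The maximal
live subwalk of $W_e$ around $e$ has endpoints $p(u)$ and $p(v)$. These are joined by at most $\sigma$ edges of
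$S_D$, and every edge of $S_D$ has length at most $D$.
\end{proof}

\begin{claim}\label{clm:stretch}
If $d=\dist_G(x,y)$ is positive and finite, then one of the two estimates is at most $\alpha_td$.
\end{claim}
\begin{proof}
If $\rho(x)>16kd$, apply Observation~\ref{obs:rho}(ii) to $x$ and the scale in $[d,2d)$. The local estimate is
then at most $32k^2d\le\alpha_td$. So assume that $\rho(x)\le16kd$. Let $Q$ be a shortest $x$-$y$ path in $G$.
Every vertex $v$ of $Q$ has $\rho(v)\le17kd$.

We traverse $Q$ in steps. Suppose a step starts at $u\ne y$. Let $D$ be the largest scale with $8kD<\rho(u)$, or
$D=0$ if there is none. The step ends at the first vertex $w$ after $u$ on $Q$ with $\dist_G(u,w)>D$, or at $w=y$
if there is none. Let $\delta=\dist_G(u,w)$. For every step except possibly the last,
\begin{equation}\label{eq:step}
\rho(u)\le16k\delta .
\end{equation}
Indeed, if $D>0$ then $\rho(u)\le16kD<16k\delta$, and if $D=0$ then $\rho(u)\le8k\le8k\delta$.

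Let $w'$ be the vertex preceding $w$ on $Q$. If $D=0$, then $w'=u$. Otherwise, by
Observation~\ref{obs:rho}(ii), the tree $C_D(u)$ is not hit and contains $w'$, so at most $2k$ of its shortcuts
lead from $u$ to $w'$. They are live, have length below $\rho(u)$, and have their endpoints within distance
$\rho(u)$ of $u$ in $G$. In both cases, adding the edge $(w',w)$ gives a $u$-$w$ walk in $G^+$ with at most $h$
edges. Each of these edges has length at most $\rho(u)+\delta$, and starts at a vertex $v$ with
$\rho(v)\le2\rho(u)$. Applying Claim~\ref{clm:edge} to each of them, we get
\[
\dist_H(p(u),p(w))\le32kh\sigma\,(3\rho(u)+\delta).
\]
Over all steps, the values $\delta$ sum to $d$. By \eqref{eq:step}, the values $\rho(u)$ sum to at most
$16kd+17kd$. Hence $\dist_H(p(x),p(y))\le3200k^2h\sigma d$. By Observation~\ref{obs:rho}(i), we also have
$\lambda(x)+\lambda(y)\le16k^2(\rho(x)+\rho(y))\le528k^3d$. Since $\sigma=2kh^3\alpha$, $h\le3k$ and $k\ge100$,
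the pivot estimate is at most
\[
\alpha\cdot3200k^2h\sigma d+528k^3d\le10^6k^7\alpha^2d\le k^{10}\alpha^2d=\alpha_td.\qedhere
\]
\end{proof}

\subsubsection{Query Time}

Every vertex stores its home tree at each scale, and a table that gives, for each forest, the tree of that
forest containing it. After the records of $x$ and $y$ are located, the local estimate takes $O(|\dset|)$ steps
and the pivots take $O(k)$ steps. All numbers have $O(q\log n)$ bits, and there is one recursive query. Over at
most $q$ levels, the total time is $\poly(q)\log n$.

To report a walk, unroll the recursion into graphs $G_t=G,\ G_{t-1}=H,\ \ldots,\ G_1$. The winning estimates
describe the walk by at most $2k$ shortcuts per level, and possibly a shortest path of $G_1$. Every edge of
$G_{i-1}$ is a copy of an edge or a live shortcut of $G_i$, and every such shortcut stores a non-empty list of
edges of $G_i$. Substituting repeatedly yields a walk $P$ in $G$ of the same length. To skip substitutions that
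replace one object by one object, every edge and shortcut receives, when it is created, a pointer to the first
object in its chain of substitutions that is either an edge of $G$ or a list with at least two entries. Each
object visited is then either output or replaced by at least two objects, so the expansion takes time
$O(|E(P)|)$. (Each graph $R_D$ is the top graph of its own such sequence.) This completes the proof of
Theorem~\ref{thm:oracle}.

\section{Algorithm for the Walk Spanner Problem -- Proof of Theorem~\ref{thm:spanner}}
\label{sec:spanner}

Write $\alpha=\alpha_t$. Some edges of $S$ will be \emph{retired}, permanently. An edge is \emph{free} if it is
neither dead nor retired. The graph $R$ consists of the free edges of $S$. Every edge $e$ has a list $L(e)$ of
walks, which is initially empty and never shrinks.

\subsection{Description of the Algorithm}

Procedure $\Certify(W)$ processes a submitted walk $W$ in three steps.
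\begin{enumerate}
\item Find the maximal non-empty subwalks of $W$ that consist of free edges. We call them \emph{runs}.
\item For each run $Q$ in turn, ask the oracle for the distance in $R$ between the endpoints of $Q$. If the
estimate is at most $2kh^2\alpha$, the walk returned by the oracle is the \emph{certificate} of $Q$. Otherwise
\emph{buy} $Q$: add those of its edges that are not yet in $S$ to both $S$ and $R$, and let $Q$ be its own
certificate.
\item For each edge $e$ that appears in these certificates, append $W$ to $L(e)$ once. If $L(e)$ now has $\tau$
entries, retire $e$. It leaves $R$, but stays in $S$.
\end{enumerate}
When a walk $W$ is submitted, we call $\Certify(W)$. When an edge $e$ is killed, we remove it from $S$ and $R$ if
it is there. We then call $\Certify(W)$ for every submitted walk $W$ that contains $e$ or appears in $L(e)$.

\subsection{Analysis}

\paragraph{Stretch.}
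Once an operation has been processed, consider a submitted walk $W$ and the most recent call $\Certify(W)$. No
edge of $W$, and no edge of a certificate from this call, has died since. So a maximal live subwalk of $W$ is a
concatenation of at most $h$ parts, each of which is a run of this call or a live retired edge. A live retired
edge is in $S$. A run has a certificate in $S$ with at most $2kh^2\alpha$ edges. The stretch is therefore at most
$\sigma=2kh^3\alpha$.

\paragraph{Running time.}
Fix a moment as in the theorem, possibly in the middle of an operation. From now on we consider only the
execution up to this moment. A walk causes one call when it is submitted, and at most $h$ calls through the
deaths of its own edges. Certificates consist of free edges, so no list grows beyond $\tau$ entries. The number of
calls is thus at most
\[
(h+1)M+\tau F.
\]
A call makes at most $h$ queries to the oracle and appends at most $\sigma$ list entries. Apart from updates to
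the oracle, it takes time $b^{O(1)}$. This gives the claimed running time.

\paragraph{Number of updates.}
Let $Z$ be the set of all edges that are killed or retired during the execution. Each retired edge accounts for
$\tau$ list entries, so
\begin{equation}\label{eq:Z}
|Z|\le F+\frac{\sigma\,((h+1)M+\tau F)}{\tau}\le2h\sigma\,(F+M/\tau).
\end{equation}
The next claim is the heart of the proof.

\begin{claim}\label{clm:hindsight}
The number of purchases is at most $|Z|+2b\,(N+2|Z|)$.
\end{claim}
\begin{proof}
Let $X$ consist of the endpoints of the submitted walks and the endpoints of the edges of $Z$, so that
$|X|\le N+2|Z|$. The endpoints of every run lie in $X$.

Consider the purchase of a run $Q$. Just before it, the endpoints of $Q$ are at distance more than $2kh^2$ in $R$,
because the oracle is $\alpha$-approximate. Cut $Q$ into at most $h$ \emph{pieces}: its individual edges that
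belong to $Z$, and its maximal non-empty subwalks that avoid $Z$. The endpoints of all pieces lie in $X$. By the
triangle inequality, some piece has its endpoints at distance more than $2kh$ in $R$ just before the purchase. We
charge the purchase to one such piece.

Suppose this piece is an edge $e\in Z$. Then $e$ is free and is not in $R$, so the purchase adds it to $R$. An edge
enters $R$ at most once, since it leaves only when it stops being free. So at most $|Z|$ purchases are charged in
this way.

For every other purchase, add to an auxiliary graph $J$ on the vertex set $X$ an edge joining the endpoints of the
charged piece. This piece avoids $Z$, so its edges, of which there are at most $h$, stay in $R$ from the purchase
onwards. Suppose $J$ has a cycle with at most $2k$ edges, possibly a loop or a pair of parallel edges. Consider the
edge of this cycle that was added last. Just before its purchase, the pieces of the other edges connected its
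endpoints in $R$ by at most $(2k-1)h$ edges. This contradicts the choice of the charged piece. So $J$ has no such
cycle, and by Lemma~\ref{lem:girth} it has at most $2b|X|$ edges.
\end{proof}

A purchase adds at most $h$ edges, and every edge enters and leaves each of $S$ and $R$ at most once. By
Claim~\ref{clm:hindsight}, \eqref{eq:Z} and \eqref{eq:b}, each of these graphs undergoes at most
\[
2h\cdot5b\,(N+|Z|)\le20h^2\sigma b\,(N+F+M/\tau)\le b^2\,(N+F+M/\tau)
\]
updates. This completes the proof of Theorem~\ref{thm:spanner}.

\appendix
\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}

By \eqref{eq:b} we have $b\le n^{3/q^2}$, so the update time in Theorem~\ref{thm:oracle} is at most $n^{c/q}$ for
an absolute constant $c\ge10$. Set $q=\lceil c/\eps\rceil$.

\paragraph{The main range.}
Suppose that $n>n_0$ and $2^q\le\sqrt{\log n}$. Since $b^{q^2}\ge n^2$, a level-$q$ oracle handles any simple graph
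on $V$ with integer lengths in $[1,n^2]$. Its amortized update time is at most $n^\eps$, and its approximation factor
is $\alpha=\alpha_q=2^{2^{O(1/\eps)}}$.

Let $s^*=\lceil\log_n(n\Lambda)\rceil$. For each $0\le s\le s^*$, take the edges of $G$ of length at most $n^s$, and
round their lengths up to multiples of $n^{s-2}$. In units of $n^{s-2}$ these lengths are integers in $[1,n^2]$, so we
can maintain a level-$q$ oracle for the resulting graph. The amortized update time of all these oracles together is
$O(n^\eps\log\Lambda)$.

Consider a query $x\ne y$, let $d=\dist_G(x,y)$, and let $d_s$ be the estimate of the $s$th oracle, in the original
units. We always have $d_s\ge d$, and the walk of this oracle has length at most $d_s$ in $G$. A shortest path has
fewer than $n$ edges, so
\[
d\le n^s\quad\Longrightarrow\quad d_s\le\alpha\,(d+n^{s-1})\le2\alpha n^s .
\]
Call $s$ \emph{good} if $d_s\le2\alpha n^s$. If $s^*$ is not good, then $d=\infty$. Otherwise, binary search finds,
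with $O(\log\log\Lambda)$ distance queries, a good index $s$ such that either $s=0$ or $s-1$ is not good. In both cases
$d>n^{s-1}$. If $d\le n^s$, then $d_s\le\alpha(d+n^{s-1})\le2\alpha d$. If $d>n^s$, then
$d_s\le2\alpha n^s\le2\alpha d$. We return $d_s$ and, if requested, the walk of the $s$th oracle. The query times are as
claimed.

\paragraph{The remaining range.}
Otherwise $n\le\max\{n_0,2^{4^q}\}=2^{2^{O(1/\eps)}}$, so approximation factor $n$ suffices. We use two classical
deterministic data structures. The first maintains a minimum spanning forest of a fully dynamic graph that starts with
no edges, in $O(\log^4n)$ amortized time per update \cite{HLT01}. The second maintains a forest under edge insertions and
deletions in $O(\log n)$ time per operation. In the same time it tests whether two vertices are connected and, if so,
exposes the path between them as a binary tree \cite{ST83}. From this binary tree, augmented with sums of lengths, we can
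read off the length of the path, and list its edges in linear time.

We answer a query with the $x$-$y$ path in the minimum spanning forest. No edge of this path is longer than the longest
edge of a shortest $x$-$y$ path, so its length is at most $n\cdot\dist_G(x,y)$. Finally, $\log^4n\le n^\eps$ by the
assumption on $\eps$. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
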